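\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mT}{\mathcal{T}}

\title{A short proof that the first passage of a tempered stable\\
subordinator can be simulated exactly and fast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez C\'azares, Lin and Mijatovi\'c proved that the time, undershoot and
overshoot at which a tempered stable subordinator crosses a non-increasing
absolutely continuous function $b$ can be sampled exactly, in a running time with
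exponential moments and an explicitly bounded mean. We give a short proof through a
different algorithm, which also improves the bound. The stable passage across any
barrier is read off from one sample of the passage across a constant level.
Tempering is achieved by deleting the jumps that cross independent exponential
levels. With stability index $\alpha$ and tempering parameter $q$, the expected
number of operations is $O((1+qb(0))/\alpha)$. In the stable case it is bounded by
an absolute constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ruin probabilities, prices of barrier options and solutions of time-fractional
equations can all be written as expectations involving the first passage of a
L\'evy process. To estimate them by Monte Carlo without discretisation bias, one
needs an exact sampler of the passage whose cost is under control. For tempered
stable subordinators and non-increasing barriers, such a sampler was constructed
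by Gonz\'alez C\'azares, Lin and Mijatovi\'c~\cite{GLM}. Most of their proof is
devoted to the conditional law of the stable undershoot given the passage time.

This paper reproves their result without sampling from that conditional law. The
algorithm has a single rejection loop, which does not involve the barrier and
accepts with probability greater than $1/5$ for all values of the parameters.

\subsection{The complexity of the algorithm}\label{subsec:complexity}

Fix $\alpha\in(0,1)$, $\theta>0$ and $q\ge0$, and set
\[
\nu(\md z)=\frac{\theta\alpha}{\Gamma(1-\alpha)}z^{-1-\alpha}\,\md z,\qquad z>0.
\]
Let $Z$ and $S$ be driftless subordinators, started at $0$, with L\'evy measures
$\nu(\md z)$ and $\me^{-qz}\nu(\md z)$ respectively. Thus $Z$ is stable, $S$ is
tempered stable, and
\begin{equation}\label{eq:laplace}
\E[\me^{-sZ_t}]=\me^{-t\theta s^\alpha},\qquad
\E[\me^{-sS_t}]=\me^{-t\theta((s+q)^\alpha-q^\alpha)},\qquad s\ge0.
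\end{equation}
A \emph{barrier} is a non-increasing, locally absolutely continuous function
$c:[0,\infty)\to\mathbb{R}$ with $c(0)>0$. Its passage time and passage triplet are
\[
\tau_c(S)=\inf\{t>0:S_t>c(t)\},\qquad
\chi_c(S)=\big(\tau_c(S),\,S_{\tau_c(S)-},\,S_{\tau_c(S)}\big),
\]
and likewise for $Z$. The task is to sample $\chi_b(S)$ for a given barrier $b$.

We use the model of computation of~\cite{GLM}. Drawing a uniform variable, an
arithmetic operation, a comparison and the evaluation of an elementary function
are exact and have unit cost. The barrier is accessed through \emph{queries}.
Given $T\ge0$, $H<b(T)$ and $x>0$, a query returns the unique $t>0$ such that
\begin{equation}\label{eq:query}
H+xt^{1/\alpha}=b(T+t),
\end{equation}
together with the values of $b$ and $b'$ at $T+t$ (put $b'=0$ where it does not
exist). Let $r$ be an upper bound on the cost of a query. The same access is
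assumed in~\cite{GLM}: the solution map of~\eqref{eq:query}, for shifted and capped
versions of $b$, is an input of their SFP-Alg, and their bounds have no separate
term for it. To compare with those bounds one takes $r=O(1)$, or $r=O(1+\log N)$
if the query is charged as a Newton iteration to $N$ bits.

The main result of~\cite{GLM} (Theorem~2.1 and Corollary~2.2 there) provides an
exact sampler of $\chi_b(S)$ whose running time has a finite exponential moment
and has mean at most a constant times
\[
(1+qb(0)/\alpha)\,\Lambda/\alpha,\qquad\text{where}\quad
\Lambda=(1-\alpha)^{-3}+|\log\alpha|+\log N .
\]
Theorem~\ref{thm:main} below provides an exact sampler for the same processes and
barriers, again with a finite exponential moment, and with mean running time at
most an absolute constant times
\[
(1+r)(1+qb(0))/\alpha .
\]
Corollary~\ref{cor:GLM} deduces the guarantees of~\cite{GLM}. They are obtained
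for a new algorithm; we do not analyse the particular routines of that paper.

Two observations account for the short proof. First, suppose that $Z$ jumps across
$b$ at time $\tau$. The conditional law of $V=Z_{\tau-}/b(\tau)$ depends on $\tau$
and $b$ only through $X=(\theta\tau)^{-1/\alpha}b(\tau)$. Sampling $V$ given $X$ is
hard. However, for a constant barrier the \emph{pair} $(X,V)$ is easy to sample,
because $V$ has a beta law and is independent of $XV$. The same pair serves for
every barrier: the barrier only determines how $X$ is converted into a time, and
whether $V$ is used or the passage is continuous.

Second, $S$ is obtained from $Z$ by deleting each jump of size $z$ with probability
$1-\me^{-qz}$. The first deleted jump can be taken to be the one that carries $Z$
over an independent exponential level of rate $q$. Finding it is therefore another
stable first-passage problem.

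\subsection{Relation to earlier work}

Chi~\cite{Chi16} determined the law of the passage triplet, including the case of
continuous passage (creeping), and sampled the stable passage time by scaling. He
also introduced the strategy of embedding $S$ in a stable subordinator, thinning
the crossing jump and restarting. His method must then recover the part of the
stable undershoot that belongs to $S$, and its expected running time is shown
in~\cite{GLM} to be infinite. Our exponential cap stops the stable process at the
first deleted jump, so there is nothing to recover.

The creeping probability and the Pareto step in Algorithm~\ref{alg:stable} are
those of~\cite{GLM}, where it is also noted that the law of $X$ does not depend on
the barrier. That paper samples $V$ given $X$ by a mixture of rejection schemes,
with numerical integration and Newton inversions. It treats tempering by an Esscher
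transform on a time grid, together with a deterministic cap on the barrier. The
closest later work we know is~\cite{Chi25}, which concerns the stable case. There
$V$ is again sampled given $X$, by three rejection algorithms for different
parameter regions, with expected cost $O(1+|\log(1-\alpha)|)$ and the same access
to the barrier. The conditional problem solved in these two papers is not solved
here; we show that the first-passage problem does not require it.

The distributional facts behind our algorithm are classical. The beta law of $V$
is the generalised arcsine law~\cite[Ch.~III]{Bertoin}. The factorisation of a
stable variable $X$ as a polynomially tilted stable variable divided by an
independent beta variable is due to Perman, Pitman and Yor~\cite{PPY}; see
also~\cite[\S2.1]{James}. Devroye~\cite{Devroye} gave uniformly fast generators of
polynomially tilted stable laws based on Kanter's formula~\cite{Kanter}.
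Algorithm~\ref{alg:pair} combines a crude form of his idea with J\"ohnk's beta
generator~\cite{Johnk}. Singling out the jumps of a subordinator that cover the
points of an independent Poisson process is also a standard device; see, for
example,~\cite{Yakubovich}. Our contribution is the use of these facts to remove
the conditional sampling and the Esscher rejection. No result of
\cite{Chi16,Chi25,GLM} is used in the proofs.

\subsection{Organisation of the paper}

Section~\ref{sec:algorithms} presents the algorithms and their guarantees, starting
with the tempered case. Section~\ref{sec:proofs} contains the proofs, in the
reverse order.

\section{Sampling the passage triplet}\label{sec:algorithms}

Algorithm~\ref{alg:tempered} calls Algorithm~\ref{alg:stable}, which calls
Algorithm~\ref{alg:pair}. All random draws are independent.

\subsection{Sampling the passage of a tempered stable subordinator}

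The state $(T,H)$ of Algorithm~\ref{alg:tempered} is the current time and height of
the path. Each pass through the loop is called a \emph{round}.

\begin{algorithm}[H]
\caption{Samples $\chi_b(S)$}\label{alg:tempered}
\begin{algorithmic}[1]
\State Set $(T,H)\gets(0,0)$
\Loop
\State Draw $L$ exponential with rate $q$ (set $L=\infty$ if $q=0$)
\State Draw $(\sigma,u,w)$ by Algorithm~\ref{alg:stable} with the barrier
       $t\mapsto\min\{b(T+t)-H,\,L\}$
\If{$w<L$}
\State \Return $(T+\sigma,\,H+u,\,H+w)$
\EndIf
\State Set $(T,H)\gets(T+\sigma,\,H+u)$ \Comment{the last jump is deleted}
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
For all $\alpha\in(0,1)$, $\theta>0$, $q\ge0$ and every barrier $b$,
Algorithm~\ref{alg:tempered} stops almost surely and its output has the law of
$\chi_b(S)$. The number of rounds is stochastically dominated by
$\lceil(1+\Pi)/\alpha\rceil$, where $\Pi$ is a Poisson variable with mean $qb(0)$.
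There are absolute constants $\kappa,\eta>0$ such that the running time $\mT$
satisfies
\[
\E[\mT]\le\kappa(1+r)(1+qb(0))/\alpha
\qquad\text{and}\qquad \E[\me^{\eta\mT}]<\infty .
\]
\end{thm}

Parts (a) and (b) of the next corollary are the guarantees of
\cite[Thm~2.1 and Cor.~2.2]{GLM} and of \cite[Thm~2.3]{GLM} respectively.

\begin{cor}\label{cor:GLM}
Let $r=O(1+\log N)$. The following hold with a constant $\kappa'$ that does not
depend on $\alpha$, $\theta$, $q$, $b$, $N$ or $t_*$.
\begin{enumerate}
\item[\normalfont(a)] The triplet $\chi_b(S)$ can be sampled exactly in a time with
a finite exponential moment and mean at most
$\kappa'\min\{1+qb(0)/\alpha,\ \me^{2qb(0)/(2^\alpha-1)}\}\,\Lambda/\alpha$.
\item[\normalfont(b)] For $t_*\in(0,\infty]$, the triplet $\chi_b(Z)$ conditioned on
$\tau_b(Z)\le t_*$ can be sampled exactly in a time with a finite exponential
moment and mean at most $\kappa'\Lambda/\p[\tau_b(Z)\le t_*]$.
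\end{enumerate}
\end{cor}

\subsection{Sampling the passage of a stable subordinator}

For a barrier $c$ and a time $t>0$ at which $c$ is positive and differentiable, let
\[
p(t)=\frac{c(t)}{c(t)-\alpha tc'(t)}\in(0,1].
\]

\begin{algorithm}[H]
\caption{Samples $\chi_c(Z)$ for a barrier $c$}\label{alg:stable}
\begin{algorithmic}[1]
\State Draw $(X,V)$ by Algorithm~\ref{alg:pair}, and $U,U'$ uniform on $(0,1)$
\State Let $\sigma>0$ solve $(\theta\sigma)^{1/\alpha}X=c(\sigma)$
\If{$U>p(\sigma)$}
\State \Return $(\sigma,\,c(\sigma),\,c(\sigma))$ \Comment{creeping}
\EndIf
\State Set $u\gets c(\sigma)V$ and \Return
       $\big(\sigma,\,u,\,u+(c(\sigma)-u)(U')^{-1/\alpha}\big)$ \Comment{jump}
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:stable}
For every barrier $c$, the output of Algorithm~\ref{alg:stable} has the law of
$\chi_c(Z)$. For $c=b$, and for the barriers used in
Algorithm~\ref{alg:tempered}, the running time is at most $r+\kappa_0G$. Here
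$\kappa_0$ is an absolute constant and $G$ is a geometric variable, independent of
the output, with success probability $\Gamma(2-\alpha)/4>1/5$.
\end{thm}

\subsection{Sampling the pair \texorpdfstring{$(X,V)$}{(X,V)}}

Let $g$ be the probability density on $(0,\infty)$ with Laplace transform
$\me^{-s^\alpha}$. Define
\begin{align*}
f(x,v)&=\frac{\alpha}{\Gamma(1-\alpha)}\,g(xv)\,\big(x(1-v)\big)^{-\alpha},
&& x>0,\ v\in(0,1),\\
\rho(y)&=\frac{\sin(\alpha\pi y)^\alpha\sin((1-\alpha)\pi y)^{1-\alpha}}{\sin(\pi y)},
&& y\in(0,1).
\end{align*}

\begin{algorithm}[H]
\caption{Samples $(X,V)$ with density $f$}\label{alg:pair}
\begin{algorithmic}[1]
\Repeat
\State Draw $U_1,U_2,U_3,U_4$ uniform on $(0,1)$ and $E$ exponential with rate $1$
\State Set $A_1\gets U_1^{1/\alpha}$, $A_2\gets U_2^{1/(1-\alpha)}$ and
       $M\gets(2E)^{1-\alpha}/\rho(U_3)$
\Until{$A_1+A_2\le1$ and $2U_4\le M\me^{-E}$}
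\State Set $V\gets A_1/(A_1+A_2)$ and $X\gets M^{-1/\alpha}/V$, and \Return $(X,V)$
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:pair}
The function $f$ is a probability density with first marginal $g$, and it is the
density of the output of Algorithm~\ref{alg:pair}. The number $G$ of iterations is
independent of the output and is geometric with success probability
$\Gamma(2-\alpha)/4>1/5$.
\end{prop}

\section{Analysis of the algorithms}\label{sec:proofs}

By~\eqref{eq:laplace}, $Z_t$ has density
$g_t(u)=(\theta t)^{-1/\alpha}g((\theta t)^{-1/\alpha}u)$. The tail of $\nu$ is
$\overline\nu(z)=\nu((z,\infty))=\theta z^{-\alpha}/\Gamma(1-\alpha)$. We write
$\Delta Z_t=Z_t-Z_{t-}$ and quote three standard facts.
\begin{enumerate}
\item[(F1)] \emph{Kanter's formula}~\cite{Kanter}. If $U$ is uniform on $(0,1)$ and
$E$ is an independent exponential variable with rate $1$, then
$(E^{1-\alpha}/\rho(U))^{-1/\alpha}$ has density $g$.
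\item[(F2)] \emph{The compensation formula}~\cite[\S O.5]{Bertoin}. For Borel $h\ge0$,
\[
\E\Big[\sum_{t:\,\Delta Z_t>0}h(t,Z_{t-},\Delta Z_t)\Big]
=\int_0^\infty\!\md t\int_0^\infty\! g_t(u)\,\md u\int_0^\infty\! h(t,u,z)\,\nu(\md z).
\]
\item[(F3)] \emph{The marking theorem}~\cite[Ch.~5]{Kingman}. Given $Z$, mark its
jumps independently, a jump of size $z$ with probability $m(z)$. Then the marked
and unmarked jumps form independent Poisson point processes, with intensities
$m(z)\,\md t\,\nu(\md z)$ and $(1-m(z))\,\md t\,\nu(\md z)$.
\end{enumerate}
Since $\nu$ has infinite mass, $Z$ is strictly increasing. For any barrier $c$, the
path $Z_t-c(t)$ is therefore strictly increasing; it is also right-continuous,
negative at $0$ and unbounded above. Hence
\begin{equation}\label{eq:passage}
\tau_c(Z)\text{ is the only $t>0$ with }Z_{t-}\le c(t)\le Z_t,
\qquad\text{and}\qquad
\tau_c(Z)\le t\iff Z_t\ge c(t).
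\end{equation}
The same is true of $S$.

\subsection{The pair \texorpdfstring{$(X,V)$}{(X,V)}: proof of
Proposition~\ref{prop:pair}}

The substitution $y=xv$ gives
\[
x\int_0^1f(x,v)\,\md v=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^xg(y)(x-y)^{-\alpha}\,\md y .
\]
This convolution has Laplace transform
$\alpha s^{\alpha-1}\me^{-s^\alpha}=-\frac{\md}{\md s}\me^{-s^\alpha}$, which is the
Laplace transform of $xg(x)$. So $f$ is a probability density with first marginal
$g$.

Consider one iteration of the loop. The pair $(A_1,A_2)$ has density
$\alpha(1-\alpha)a_1^{\alpha-1}a_2^{-\alpha}$ on $(0,1)^2$. Substitute
$(a_1,a_2)=(sv,s(1-v))$, with Jacobian $s$, and integrate over $s\in(0,1)$. For
$V=A_1/(A_1+A_2)$ we obtain
\begin{equation}\label{eq:beta}
\p[V\in\md v,\ A_1+A_2\le1]=\alpha(1-\alpha)\,v^{\alpha-1}(1-v)^{-\alpha}\,\md v .
\end{equation}

By concavity, $\sin(a\pi y)\ge a\sin(\pi y)$ for $a,y\in(0,1)$. Hence
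$\rho\ge\alpha^\alpha(1-\alpha)^{1-\alpha}\ge1/2$, and so
$M\me^{-E}/2\le\max\{1,2E\}\me^{-E}\le1$. Thus, given $E$ and $U_3$, the test
$2U_4\le M\me^{-E}$ is passed with probability $M\me^{-E}/2$. The factor $\me^{-E}$
turns the density $\frac12\me^{-s/2}$ of $2E$ into $\frac12\me^{-s}$. Writing
$M_0=E^{1-\alpha}/\rho(U_3)$, we get for Borel $\phi\ge0$
\[
\E[\phi(M);\,2U_4\le M\me^{-E}]=\tfrac12\E[\phi(M)M\me^{-E}]
=\tfrac14\E[\phi(M_0)M_0].
\]
By (F1), this says that
\begin{equation}\label{eq:tilt}
\p[M^{-1/\alpha}\in\md y,\ 2U_4\le M\me^{-E}]=\tfrac14\,y^{-\alpha}g(y)\,\md y .
\end{equation}

The events in~\eqref{eq:beta} and~\eqref{eq:tilt} are independent. Multiplying and
substituting $y=xv$, $\md y=v\,\md x$, gives
\[
\p[X\in\md x,\ V\in\md v,\ \text{both tests are passed}]
=\tfrac14\Gamma(2-\alpha)\,f(x,v)\,\md x\,\md v .
\]
The iterations are independent and identically distributed, and $\Gamma>4/5$ on
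$[1,2]$. The proposition follows.\qed

\subsection{The stable passage: proof of Theorem~\ref{thm:stable}}

Write $\tau=\tau_c(Z)$. On the interval $I=\{t>0:c(t)>0\}$, the function
$C(t)=(\theta t)^{-1/\alpha}c(t)$ is locally absolutely continuous and decreases
strictly from $\infty$ to $0$. Thus $\sigma=C^{-1}(X)$ is well defined. It has
density $g(C(t))|C'(t)|$ on $I$, so $c'(\sigma)$ exists almost surely.
Differentiating $C$ gives
\begin{equation}\label{eq:C}
p(t)\,|C'(t)|=\frac{C(t)}{\alpha t}\qquad\text{for almost every }t\in I .
\end{equation}

\emph{The time has the correct law.} Since $(\theta t)^{1/\alpha}X$ has the law of
$Z_t$, it follows from~\eqref{eq:passage} that
\begin{equation}\label{eq:time}
\p[\sigma\le t]=\p[(\theta t)^{1/\alpha}X\ge c(t)]=\p[Z_t\ge c(t)]=\p[\tau\le t],
\qquad t>0 .
\end{equation}

\emph{Passage by a jump has the correct law.} By~\eqref{eq:passage} and (F2), for
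Borel $F\ge0$,
\begin{equation}\label{eq:jump}
\E[F(\chi_c(Z));\,\Delta Z_\tau>0]
=\int_I\md t\int_0^{c(t)}g_t(u)\,\md u\int_{c(t)-u}^\infty F(t,u,u+z)\,\nu(\md z).
\end{equation}
The algorithm returns a jump on the event $J=\{U\le p(\sigma)\}$. Substituting
$x=C(t)$ in the law of $(X,V)$ and using~\eqref{eq:C}, we find
\[
\p[\sigma\in\md t,\ V\in\md v,\ J]
=f(C(t),v)\,\frac{C(t)}{\alpha t}\,\md t\,\md v
=C(t)g(C(t)v)\,\frac{(C(t)(1-v))^{-\alpha}}{t\,\Gamma(1-\alpha)}\,\md t\,\md v .
\]
With $u=c(t)v$, we have $C(t)g(C(t)v)\,\md v=g_t(u)\,\md u$, and the last fraction
equals $\overline\nu(c(t)-u)$. Therefore
\[
\p[\sigma\in\md t,\ c(\sigma)V\in\md u,\ J]
=g_t(u)\,\overline\nu(c(t)-u)\,\md t\,\md u,\qquad t\in I,\ 0<u<c(t).
\]
Given $t$ and $u$, the jump $(c(t)-u)(U')^{-1/\alpha}$ has law
$\nu(\md z)/\overline\nu(c(t)-u)$ on $z>c(t)-u$. So
$\E[F(\text{output});J]$ also equals the right-hand side of~\eqref{eq:jump}.

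\emph{Creeping accounts for the remaining mass.} Subtracting the jump parts
from~\eqref{eq:time} gives
$\p[\sigma\in\md t,\,J^c]=\p[\tau\in\md t,\,\Delta Z_\tau=0]$. On these two events
the triplets are $(\sigma,c(\sigma),c(\sigma))$ and, by~\eqref{eq:passage},
$(\tau,c(\tau),c(\tau))$. Hence the output has the law of $\chi_c(Z)$.

\emph{Cost.} Let $c(t)=\min\{b(T+t)-H,L\}$ and $x=\theta^{1/\alpha}X$. Then $\sigma$
is the smaller of $(L/x)^\alpha$ and the solution of~\eqref{eq:query}. In the first
case $c'(\sigma)=0$, and in the second $c'(\sigma)=b'(T+\sigma)$. A tie has
probability zero, because $L$ is infinite or is exponential and independent of $X$.
The case $c=b$ corresponds to $T=H=0$ and $L=\infty$. Thus the algorithm needs one
query, one call to Algorithm~\ref{alg:pair} and a bounded number of further
operations. Proposition~\ref{prop:pair} completes the proof.\qed

\subsection{Tempering: proofs of Theorem~\ref{thm:main} and
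Corollary~\ref{cor:GLM}}

The next lemma shows that one round of Algorithm~\ref{alg:tempered} follows $S$
until it crosses the barrier or an independent exponential clock rings.

\begin{lem}\label{lem:round}
Let $q>0$ and let $c$ be a barrier. Let $L$ be exponential with rate $q$ and
independent of $Z$, and put $(\sigma,u,w)=\chi_{\min\{c,L\}}(Z)$. Let $D$ be
exponential with rate $\lambda=\theta q^\alpha$ and independent of $S$. Then, for
all Borel $F_1,F_2\ge0$,
\begin{align*}
\E[F_1(\sigma,u,w);\,w<L]&=\E[F_1(\chi_c(S));\,\tau_c(S)<D],\\
\E[F_2(\sigma,u);\,w\ge L]&=\E[F_2(D,S_D);\,\tau_c(S)>D].
\end{align*}
\end{lem}

\begin{proof}
Let $D'=\tau_L(Z)$. Then $\sigma=\min\{\tau_c(Z),D'\}$. By~\eqref{eq:passage},
$w=Z_\sigma<L$ holds exactly when $\sigma<D'$, that is, when $\tau_c(Z)<D'$. So the
left-hand sides equal
\begin{equation}\label{eq:lhs}
\E[F_1(\chi_c(Z));\,\tau_c(Z)<D']\qquad\text{and}\qquad
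\E[F_2(D',Z_{D'-});\,\tau_c(Z)\ge D'].
\end{equation}

Mark the jumps of $Z$ with probability $m(z)=1-\me^{-qz}$. By (F3), we may realise
$S$ as the sum of the unmarked jumps and $D$ as the time of the first marked jump,
since $\int(1-\me^{-qz})\,\nu(\md z)=\lambda$. As $Z$ is the sum of its jumps,
\[
\p[D>t\mid Z]=\prod_{s\le t}\me^{-q\Delta Z_s}=\me^{-qZ_t}
=\p[L>Z_t\mid Z]=\p[D'>t\mid Z].
\]
Thus $(Z,D)$ and $(Z,D')$ have the same law, and we may replace $D'$ by $D$
in~\eqref{eq:lhs}. Now $Z=S$ on $[0,D)$. Hence the events $\{\tau_c(Z)<D\}$ and
$\{\tau_c(S)<D\}$ coincide, and $\chi_c(Z)=\chi_c(S)$ on them. Finally, since $D$
has a density and is independent of $S$, almost surely $Z_{D-}=S_{D-}=S_D$ and
$\tau_c(S)\ne D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q=0$, there is one round and Theorem~\ref{thm:stable} gives the result. Assume
$q>0$.

\emph{Exactness.} Let $D_1<D_2<\cdots$ be the points of a Poisson process of rate
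$\lambda$ independent of $S$. Put $D_0=0$ and $K=\min\{n:D_n>\tau_b(S)\}$, which is
finite almost surely. The pair
$(\widetilde S,\widetilde D)=(S_{D_n+\,\cdot}-S_{D_n},\,D_{n+1}-D_n)$ is a copy of
$(S,D)$ independent of the history up to time $D_n$. On $\{D_n<\tau_b(S)\}$, the
function $c=b(D_n+\cdot)-S_{D_n}$ is a barrier by~\eqref{eq:passage}, and
\[
\chi_b(S)=(D_n,S_{D_n},S_{D_n})+\chi_c(\widetilde S).
\]
Apply Theorem~\ref{thm:stable} and Lemma~\ref{lem:round} to each round in turn. By
induction, the sequence of states $(T,H)$, followed by the output, has the same law
as the sequence $(D_n,S_{D_n})_{0\le n<K}$, followed by $\chi_b(S)$. So the
algorithm is exact, and its number of rounds has the law of $K$.

\emph{The number of rounds.} By~\eqref{eq:laplace},
\[
\E[\me^{-sS_{D_n}}]
=\Big(\frac{\lambda}{\lambda+\theta((s+q)^\alpha-q^\alpha)}\Big)^{n}
=\Big(\frac{q}{q+s}\Big)^{n\alpha}.
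\]
Hence $qS_{D_n}$ has the gamma law with shape $n\alpha$ and rate $1$. In particular,
it stochastically dominates a sum of $\lfloor n\alpha\rfloor$ independent
exponential variables of rate $1$. Since $K>n$ implies $S_{D_n}\le b(0)$,
\[
\p[K>n]\le\p[qS_{D_n}\le qb(0)]\le\p[\Pi\ge\lfloor n\alpha\rfloor]
=\p[(1+\Pi)/\alpha>n].
\]
This is the asserted domination. It gives $\E[K]\le2(1+qb(0))/\alpha$ and
$\E[a^K]<\infty$ for every $a\ge1$.

\emph{The running time.} Now let $K$ denote the number of rounds itself. By
Theorem~\ref{thm:stable}, after enlarging $\kappa_0$ to cover the remaining
operations in a round,
\begin{equation}\label{eq:cost}
\mT\le\sum_{k=1}^K(r+\kappa_0G_k),
\end{equation}
where $G_k$ is the number of iterations in the $k$th call to
Algorithm~\ref{alg:pair}. These calls do not depend on the state of the algorithm,
so we may regard infinitely many of them as run in advance. By
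Proposition~\ref{prop:pair}, the $G_k$ are independent and identically distributed,
and they are independent of the returned pairs and of all other draws. They are
therefore independent of $K$, and
\[
\E[\mT]\le(r+5\kappa_0)\E[K],\qquad
\E[\me^{\eta\mT}]\le\E[a_\eta^K],\quad\text{where }
a_\eta=\me^{\eta r}\,\E[\me^{\eta\kappa_0G_1}].
\]
The success probability of $G_1$ exceeds $1/5$, so $a_\eta<\infty$ for
$\eta=\kappa_0^{-1}\log(5/4)$. Both bounds of the theorem follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GLM}]
We have $1+r=O(\Lambda)$, since $\Lambda\ge1+\log N$. Part~(a) follows from
Theorem~\ref{thm:main}, because $1+qb(0)$ is at most each of the two terms in the
minimum. For~(b), repeat Algorithm~\ref{alg:stable} with $c=b$ until
$\sigma\le t_*$. The cost satisfies~\eqref{eq:cost}, with $K$ now geometric with
success probability $\p[\tau_b(Z)\le t_*]>0$ and independent of the $G_k$. This
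gives the bound on the mean. Since $a_\eta\downarrow1$ as $\eta\downarrow0$, we also
have $\E[a_\eta^K]<\infty$ for small $\eta>0$.
\end{proof}

\end{document}
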